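# Exact Bounds on the Bogoliubov Modes and Algebraic Critical Particle Numbers of a Harmonically Trapped One-Dimensional Quantum Droplet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the ground state and the excitations of a one-dimensional quantum droplet with $N$ particles in a harmonic trap of strength $\lambda$. The Bogoliubov problem of the extended Gross-Pitaevskii equation is written exactly as a sum of positive operators. For all $N$ and $\lambda>0$ we prove that the ground state is unique, that the excitation levels never cross, and that the breathing mode obeys $3\lambda^2<\omega_B^2\le4\lambda^2+\lambda/4+1/36$, with an optimal lower bound. The critical particle numbers of minimum size and maximum breathing frequency were reported to decrease exponentially with $\lambda$. We prove that both stay within constant factors of $(1+\lambda)^{-1/2}$. In a tight trap they approach $\frac{4}{27}\sqrt{\pi/\lambda}$ and $\frac13\sqrt{\pi/\lambda}$, and we obtain the first corrections. For large droplets, every frequency $\omega_j/\lambda$ is shown to converge to a function of $\lambda N$ alone, which is given by an explicit Sturm-Liouville problem.

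## I. Introduction

Quantum fluctuations can bind a two-component Bose mixture into an ultradilute liquid [1–3]. In one dimension (1D) the binding comes from an attractive Lee-Huang-Yang (LHY) term that competes with a residual mean-field repulsion. The profile and the collective modes of the free droplet are well understood within the extended Gross-Pitaevskii equation (eGPE) [4,5].

Our knowledge of the trapped droplet is largely numerical. Zezyulin followed its stationary branches and tested their stability [6]. Du, Fei, Chen, and Zhang computed its Bogoliubov spectrum [7]. They found that the breathing frequency $\omega_B$ passes from the self-bound value to the ideal-gas value $2\lambda$, and that for large droplets it dips toward $\sqrt3\lambda$ on the way. They also identified two critical particle numbers, here called $N_R$ and $N_B$, at which the size is smallest and $\omega_B$ is largest. From a fit they concluded that both decrease exponentially with $\lambda$.

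Later work treats asymmetric mixtures [8] and sound propagation [9] by simulations, variational profiles and sum rules, which estimate $\omega_B$ from above. Holmer, Zhang, and Kevrekidis derived the profile of a large trapped droplet by a multiple-scales analysis and left its excitation frequencies as an open question [10]. For an ordinary condensate the corresponding limit is known [11,12].

In this paper we prove that for all $N,\lambda>0$

$$3\lambda^2<\omega_B^2\le4\lambda^2+\frac{\lambda}{4}+\frac1{36},\tag{1}$$

and that the critical numbers decrease algebraically, with

$$N_R\simeq\frac4{27}\sqrt{\frac\pi\lambda},\qquad N_B\simeq\frac13\sqrt{\frac\pi\lambda}\qquad(\lambda\to\infty).\tag{2}$$

We also answer the question of Ref. [10]. Our main tool extends to a harmonic trap the conjugate identity for free solitary waves, which was found by Chang, Gustafson, Nakanishi, and Tsai [13] and generalized by Martel and Rialland [14]. The trap enters this identity through the Stein kernel of the density, for which a sharp Poincaré inequality is known [15].

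Section II sets up the model, and Sec. III derives the operator identity. Sections IV and V apply it to the ground state and to the breathing mode. The critical numbers are obtained in Sec. VI and the spectrum of large droplets in Sec. VII. Section VIII concludes.

## II. Model

We use the dimensionless eGPE of Ref. [7],

$$i\partial_t\psi=(H_0+|\psi|^2-|\psi|)\psi,\qquad H_0=-\tfrac12\partial_x^2+\tfrac12\lambda^2x^2,\tag{3}$$

with $\lambda>0$. The norm $N=\int|\psi|^2dx$ is called $\tilde N$ there. The energy

$$E=\int\left(\tfrac12|\psi'|^2+\tfrac12\lambda^2x^2|\psi|^2+\tfrac12|\psi|^4-\tfrac23|\psi|^3\right)dx\tag{4}$$

is bounded below at fixed $N$, and confinement guarantees a positive minimizer.

Let $\psi$ be any positive finite-energy solution of

$$L\psi=0,\qquad L=H_0+\psi^2-\psi-\mu .\tag{5}$$

It is the lowest eigenfunction of $L$, whose eigenvalues we denote by $0=\epsilon_0<\epsilon_1<\cdots$. We write

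$$n=\psi^2,\quad w=-\psi'/\psi,\quad M=\psi^2-\tfrac12\psi,\quad P=\tfrac12\psi^4-\tfrac13\psi^3,$$

where $P$ is the pressure. Angular brackets denote averages with weight $n/N$, and $(\cdot,\cdot)$ is the $L^2$ product. As for any oscillator with a rapidly decaying perturbation, $w=\lambda x+O(1)$ and $\psi$ has Gaussian tails. This justifies the integrations by parts below.

Equation (5) reads $w^2-w'=\lambda^2x^2+2(\psi^2-\psi-\mu)$. Its derivative is

$$ww'-\tfrac12w''+2Mw=\lambda^2x,\tag{6}$$

or $(\tfrac12nw'+P)'=-\lambda^2xn$. Hence $\langle x\rangle=0$, and the Stein kernel

$$\tau(x)=\frac1{n(x)}\int_x^\infty s\,n(s)\,ds\tag{7}$$

is positive and bounded. It satisfies

$$2\lambda^2\tau=w'+\psi^2-\tfrac23\psi .\tag{8}$$

Averaging Eq. (8) gives the virial relation

$$\lambda^2\langle x^2\rangle=\langle w^2\rangle+\left\langle\tfrac12\psi^2-\tfrac13\psi\right\rangle .\tag{9}$$

We shall need three elementary inequalities,

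$$\langle w^2\rangle\langle x^2\rangle\ge\tfrac14,\qquad\max n^2\le N^2\langle w^2\rangle,\qquad N\le8\langle\psi^2\rangle\langle x^2\rangle^{1/2}.\tag{10}$$

The first is the uncertainty relation, and the second follows from $n\le\int|\psi\psi'|$. For the third, apply the Cauchy-Schwarz inequality on $|x|\le2\langle x^2\rangle^{1/2}$, which contains at least $3N/4$ particles.

Since $\tfrac12\psi^2-\tfrac13\psi\ge-\tfrac1{18}$, Eq. (9) and the uncertainty relation give

$$\langle x^2\rangle\ge\frac1{2\kappa},\qquad\kappa\equiv\lambda+\tfrac19 .\tag{11}$$

## III. Bogoliubov theory

For the sum $f=u+v$ of the quasiparticle amplitudes, the Bogoliubov equations become

$$L(L+2M)f=\omega^2f.\tag{12}$$

As in Ref. [7], $\omega_0=0$ is the phase mode, $\omega_1$ the dipole mode, and $\omega_2=\omega_B$ the breathing mode.

We introduce $A=\partial_x+w$, for which $A(\psi\xi)=\psi\xi'$ and $A^\dagger(\psi\xi)=-(n\xi)'/\psi$. Then

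$$A^\dagger A=2L,\qquad G\equiv AA^\dagger=2L+2w'.\tag{13}$$

The operator $A^\dagger$ is injective, and its range is the subspace $\psi^\perp$ orthogonal to $\psi$. Any solution of Eq. (12) with $\omega\ne0$ lies in $\psi^\perp$, so we may set $f=A^\dagger\chi$. This gives the self-adjoint problem

$$K\chi=\omega^2\chi,\qquad K=\tfrac12A(L+2M)A^\dagger=(L+w')^2+AMA^\dagger .\tag{14}$$

For any function $F(x)$, direct expansion shows that

$$AFA^\dagger=A^\dagger FA+2(Fw)',\qquad LF+FL=A^\dagger FA+wF'-\tfrac12F''.\tag{15}$$

Using these with $F=M$ and $F=w'$, respectively, we find

$$K=L^2+A^\dagger(w'+M)A+\left(ww'-\tfrac12w''+2Mw\right)'.$$

The last term equals $\lambda^2$ by Eq. (6), and $w'+M=2\lambda^2\tau+\psi/6$ by Eq. (8). We arrive at the central identity

$$K=\lambda^2+L^2+A^\dagger\left(2\lambda^2\tau+\tfrac16\psi\right)A.\tag{16}$$

Every term is nonnegative, including the one produced by the attractive LHY energy. With Eqs. (8) and (13), it can also be written as

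$$K=\lambda^2+A^\dagger BA,\qquad B=\tfrac14G+2\lambda^2\tau+\tfrac16\psi=\tfrac12(H_0-\mu)+3\lambda^2\tau .\tag{17}$$

At $\lambda=0$, Eq. (17) is the identity of Refs. [13,14].

The lowest eigenfunction of $K$ is $\psi$, the dipole mode with $\omega_1=\lambda$. All other eigenfunctions lie in $\psi^\perp$, where [15]

$$A^\dagger\tau A\ge1 .\tag{18}$$

For completeness we recall the proof. If $\chi=\psi\xi$ and $\int n\xi=0$, then

$$N\!\int n\xi^2=\iint_{x<y}n(x)n(y)[\xi(y)-\xi(x)]^2\le\iint_{x<y}n(x)n(y)(y-x)\int_x^y\xi'^2=N\!\int\tau n\xi'^2 .$$

The operator $A^\dagger\psi A$ is strictly positive on $\psi^\perp$. The min-max principle applied to Eq. (16) therefore bounds the whole spectrum:

$$\omega_j^2>3\lambda^2+\epsilon_{j-1}^2,\qquad j\ge2 .\tag{19}$$

In particular, all frequencies are real.

Equation (17) also excludes level crossings. The function $\eta=A\chi$ obeys $GB\eta=(\omega^2-\lambda^2)\eta$, where $G$ and $B$ are strictly positive Schrödinger operators with discrete spectrum. Thus the compact operator

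$$T=\lambda^2B^{-1}G^{-1}\quad\text{has eigenvalues}\quad t_j=\frac{\lambda^2}{\omega_j^2-\lambda^2}<\frac12,\qquad j\ge2 .\tag{20}$$

We use two classical facts. First, let $g$ be the Green function of a strictly positive 1D Schrödinger operator. For ordered points $x_1<\dots<x_k$ and $y_1<\dots<y_k$, the determinant $\det[g(x_a,y_b)]$ is nonnegative, and it is positive when each $y_a$ is close to $x_a$ [16]. Second, the spectral radius of a compact irreducible integral operator with nonnegative kernel is a simple eigenvalue [17].

By the first fact, the $k$-fold antisymmetric power of $T$ has a nonnegative kernel on the connected set of ordered points, and this kernel is positive near the diagonal. It is therefore irreducible. By the second fact, its largest eigenvalue $t_2\cdots t_{k+1}$ is simple, so $t_{k+1}>t_{k+2}$. Hence $\omega_2<\omega_3<\omega_4<\cdots$ for all $N$ and $\lambda>0$.

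## IV. Stationary properties

We first show that there is only one positive solution at each $N$. Multiply the nonlinearity in Eq. (5) by $s\in[0,1]$. The derivation of Eq. (16) goes through with $\psi/6$ replaced by $s\psi/6$.

The linearization at fixed $N$ has no kernel. Indeed, if $f=A^\dagger\chi$ and $(L+2M)f\propto\psi$, then $K\chi=0$ and so $f=0$. By the implicit function theorem, each positive solution continues uniquely and analytically in the parameters. It remains positive because $\mu$ remains the lowest eigenvalue of $H_0+s(\psi^2-\psi)$.

Testing this operator with the oscillator ground state gives $\mu\le\lambda/2+N\sqrt{\lambda/\pi}$, while $(\psi,H_0\psi)\le N(\mu+\tfrac14)$. With Eq. (5), these bounds make the set of positive solutions compact. Their number is therefore independent of $s$, and it equals one at $s=0$. The ground state is thus unique, even, and analytic in $N$ and $\lambda$. The bistability at fixed $\mu$ found in Ref. [6] does not occur among nodeless states at fixed $N$.

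Next, the density is log-concave, that is, $w'>0$. Where $\psi\le2/3$ this follows from Eq. (8). Suppose $w'$ had a nonpositive minimum at a point with $\psi>2/3$. There $w''=0$ and $w'''\ge0$, so the derivative of Eq. (6) gives

$$w'(w'+2M)=\lambda^2+\tfrac12w'''+w^2(4\psi^2-\psi)>0 .$$

At that point $w'+2M>w'+M>0$, which forces $w'>0$, a contradiction.

It follows that $n$ decreases with $|x|$ and that $\int_x^\infty n\le Nn(x)/2n(0)$ for $x\ge0$. For odd $\xi$, an integration by parts then gives $\int n\xi^2\le[N/n(0)]\int n|\xi\xi'|$. The first excited state $\psi\xi$ of $L$ is odd, so the Cauchy-Schwarz inequality yields the Cheeger bound

$$\epsilon_1\ge\frac{n(0)^2}{2N^2}.\tag{21}$$

We now ask how the size depends on $N$. The Hellmann-Feynman theorem gives $\partial_{\lambda^2}(E/N)=\langle x^2\rangle/2$ and $\partial_N(E/N)=N^{-2}\int P$. Differentiating Eq. (5) with respect to $\lambda^2$ and applying $A$ gives $\partial_{\lambda^2}n=(n\xi)'$, where $K(\psi\xi)=x\psi$. Since $dP/dn=M$, equality of the mixed derivatives of $E/N$ leads to

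$$\partial_N\langle x^2\rangle=\frac2{N^2}\int(nM-P)\,\xi'\,dx=\frac1{N^2}\int\psi^3\left(\psi-\tfrac13\right)\xi'\,dx .\tag{22}$$

The strain $\xi'$ is positive everywhere. To see this, note that $G(\tau\psi)=A(x\psi)=\psi$ and

$$B\psi=\left(\tfrac12w'+2\lambda^2\tau+\tfrac16\psi\right)\psi>2\lambda^2\tau\psi .$$

The kernel of $B^{-1}$ is positive, so $T\psi<\psi/2$. The function $\eta=\psi\xi'$ solves $(\lambda^2+GB)\eta=\psi$. Hence

$$\lambda^2\eta=(1+T)^{-1}T\psi=\sum_{k\ge0}T^{2k+1}(\psi-T\psi)>0,\tag{23}$$

where the series converges by Eq. (20). Adding particles therefore shrinks the droplet whenever $\psi(0)\le1/3$.

As $N\to0$ we have $\psi(0)\to0$, so $\langle x^2\rangle$ initially decreases from $1/2\lambda$. Whenever $\langle x^2\rangle\le1/2\lambda$, Eqs. (9) and (10) give $\langle w^2\rangle\le\kappa/2$ and $\langle\psi^2\rangle\le\frac23\langle\psi\rangle$. The latter implies $\langle\psi^2\rangle\le4/9$, and so

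$$\psi(0)^4\le\tfrac12\kappa N^2,\qquad N\le4\langle x^2\rangle^{1/2}.\tag{24}$$

By the second inequality, the size attains a global minimum at some finite $N_R$. At the first stationary point of the size we have both $\psi(0)>1/3$ and Eq. (24). Consequently the size decreases strictly on $0<N\le\sqrt2/(9\sqrt\kappa)$, and

$$N_R>\frac{\sqrt2}{3\sqrt{1+9\lambda}}\qquad\text{for all }\lambda>0.\tag{25}$$

This already rules out an exponential decay of $N_R$ to zero.

## V. Breathing mode of the trapped droplet

From Eqs. (5) and (17) we have $B\psi=[3\lambda^2\tau+\frac12(\psi-\psi^2)]\psi$. Since $A^\dagger(\tau\psi)=x\psi$, this gives

$$K(x\psi)=4\lambda^2x\psi+\psi\left(\psi^2-\tfrac32\psi\right)'.\tag{26}$$

Taking $x\psi$ as a trial function and using Eq. (9), we recover the usual sum-rule estimate

$$\omega_B^2\le4\lambda^2+\frac{\langle\psi-\psi^2\rangle}{2\langle x^2\rangle}=3\lambda^2+\frac{\langle w^2+\psi/6\rangle}{\langle x^2\rangle}.\tag{27}$$

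With $\psi-\psi^2\le1/4$ and Eq. (11), this gives $\omega_B^2\le4\lambda^2+\kappa/4$. Together with Eq. (19), it proves Eq. (1). The dip seen in Ref. [7] can thus never reach $\sqrt3\lambda$.

The constant 3 is optimal at every $\lambda$. Rescale $x$ by $N^{1/3}$ and $n$ by $N^{2/3}$. Then $E/N^{5/3}$ becomes the Thomas-Fermi functional plus kinetic and LHY terms with coefficients $N^{-4/3}$ and $N^{-1/3}$. Comparison with smooth trial states shows that its minimum tends to the Thomas-Fermi value. Hence $\langle w^2\rangle=o(N^{2/3})$ and $\langle\psi^2\rangle=O(N^{2/3})$. By Eq. (10), $\langle x^2\rangle$ is at least of order $N^{2/3}$. The last term of Eq. (27) therefore vanishes as $N\to\infty$, and $\omega_B\to\sqrt3\lambda$.

For small droplets the second form of $B$ gives a stronger lower bound. Using $H_0\ge\lambda/2$ and Eq. (18), we have $K\ge4\lambda^2+(\lambda/2-\mu)L$ on $\psi^\perp$. Thus

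$$\omega_j^2\ge4\lambda^2+\left(\tfrac\lambda2-\mu\right)\epsilon_{j-1}\qquad\text{if }\mu\le\tfrac\lambda2,\ j\ge2 .\tag{28}$$

The breathing mode therefore lies above the ideal-gas value whenever the chemical potential lies below its own ideal-gas value. Moreover, $-\mu\le\frac14-\frac\lambda2$, so $\omega_B>-\mu$ for all $N$ once $\lambda\ge0.1$. This was observed numerically at $\lambda=0.1$ in Ref. [7].

## VI. Critical particle numbers

Let $N_R$ be any global minimizer of $\langle x^2\rangle$ and $N_B$ any global maximizer of $\omega_B$ at fixed $\lambda$. We first prove that there are absolute constants $C_1,C_2>0$ such that

$$\frac{C_1}{\sqrt\kappa}\le N_R,\,N_B\le\frac{C_2}{\sqrt\kappa}\qquad\text{for all }\lambda>0.\tag{29}$$

The trial density $\frac{16}{27}e^{-\kappa x^2}$ has norm $N_1=\frac{16}{27}\sqrt{\pi/\kappa}$ and gives

$$\frac{E(N_1)}{N_1}\le\frac\lambda2+\frac{(\kappa-\lambda)^2}{4\kappa}-\frac{4\sqrt2}{27}<\frac\lambda2-\frac16 .$$

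Since $dE/dN=\mu$, there is an $N\le N_1$ with $\mu<\lambda/2-1/6$. At this $N$ we have $\psi(0)>1/6$, because $\mu\ge\lambda/2-\psi(0)$. Equations (21) and (28) then give $\omega_B^2-4\lambda^2\ge c\kappa$ with an absolute constant $c>0$.

Now take any $N$ for which $\omega_B^2-4\lambda^2\ge c\kappa$. Equation (27) implies $\langle x^2\rangle\le1/(8c\kappa)$. It also implies $\langle\psi^2\rangle<\langle\psi\rangle$, and hence $\langle\psi^2\rangle<1$. By Eq. (10), $N\le\sqrt{8/(c\kappa)}$.

For the lower bound, Eqs. (11) and (27) give $\psi(0)\ge c$. Either $N>\sqrt2/(9\sqrt\kappa)$, or Eq. (24) applies and $N\ge c^2\sqrt{2/\kappa}$. Thus $N_B$ exists and obeys Eq. (29). The minimum of $\langle x^2\rangle$ is also at most $1/(8c\kappa)$, so Eqs. (24) and (25) give the same conclusion for $N_R$.

We now determine the exact behavior in a tight trap. Let $z^2=N\sqrt{\lambda/\pi}$ be the peak density of the ideal gas. By Eq. (29), all global extrema occur at bounded $z$. In oscillator units the problem depends only on the two couplings

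$$X=\frac{z^2}{\sqrt2\,\lambda},\qquad Y=\sqrt{\frac23}\,\frac z\lambda ,\tag{30}$$

which are then of order $1/\lambda$. The ground state is analytic at $X=Y=0$ by the implicit function theorem. So is $\omega_B/\lambda$, being a simple isolated eigenvalue of the Bogoliubov matrix. The expansions below are therefore uniform for bounded $z$ and may be differentiated in $z$.

With $y=\sqrt\lambda\,x$, the oscillator states satisfy

$$\langle2k|e^{-ay^2}|0\rangle=\frac{(-a)^k\sqrt{c_k}}{(1+a)^{k+1/2}},\qquad c_k=4^{-k}\binom{2k}{k}.$$

The leading matrix elements of $(\psi^2-\psi)/\lambda$ are thus $(-1)^k\sqrt{c_k}\,(2^{-k}X-3^{-k}Y)$. We define

$$s_m=\sum_{k\ge1}\frac{c_k}{2k\,m^k}=\ln\frac2{1+\sqrt{1-1/m}},\qquad d_m=\sum_{k\ge2}\frac{2k\,c_k}{(k^2-1)\,m^k}.$$

Second-order perturbation theory for $e=E/(N\lambda)$ gives

$$e=\tfrac12+\tfrac12X-\tfrac23Y-\left(s_4X^2-2s_6XY+s_9Y^2\right)+O(\lambda^{-3}).\tag{31}$$

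The Hellmann-Feynman theorem gives $\langle\psi^2\rangle=2\lambda X\partial_Xe$ and $\langle\psi\rangle=-\frac32\lambda Y\partial_Ye$. It also gives

$$\lambda\langle x^2\rangle=\left(1-\tfrac12X\partial_X-\tfrac34Y\partial_Y\right)e=\tfrac12+\tfrac14X-\tfrac16Y+\tfrac12\left(s_9Y^2-s_6XY\right)+O(\lambda^{-3}).\tag{32}$$

For the frequency, expand $x\psi$ in the normalized eigenfunctions $\chi_j$ of $K$. By Eq. (26) the coefficients with $j>2$ are $b_j/(\omega_j^2-4\lambda^2)$, where $b_j=(\chi_j,\psi(\psi^2-\frac32\psi)')$. This turns Eq. (27) into the identity

$$\omega_B^2=4\lambda^2+\frac{\langle\psi-\psi^2\rangle}{2\langle x^2\rangle}-\frac1{N\langle x^2\rangle}\sum_{j>2}\frac{(\omega_j^2-\omega_B^2)\,b_j^2}{(\omega_j^2-4\lambda^2)^2}.\tag{33}$$

The sum is already of second order, and Bessel's inequality controls its tail. We may therefore evaluate it with $\chi_j=|j-1\rangle$ and $\omega_j=j\lambda$. At this order $A/\sqrt{2\lambda}$ is the lowering operator. Only even $j$ contribute, with

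$$b_{2k}^2=4k\lambda^3Nc_k\left(2^{-k}X-\tfrac32\,3^{-k}Y\right)^2.$$

Collecting terms, we obtain

$$\omega_B^2/\lambda^2=4-X+Y+\alpha_1X^2-\alpha_2XY+\alpha_3Y^2+O(\lambda^{-3}),\tag{34}$$

where

$$\alpha_1=\tfrac12+4s_4-d_4,\qquad\alpha_2=\tfrac56+7s_6-3d_6,\qquad\alpha_3=\tfrac13+3s_9-\tfrac94d_9 .$$

These constants are approximately $0.7417$, $1.0998$ and $0.4057$.

At first order, Eqs. (32) and (34) are nondegenerate parabolas in $z$. For large $\lambda$ each global extremum is therefore unique. Setting $2N\partial_N=2X\partial_X+Y\partial_Y$ to zero on them gives, up to $O(\lambda^{-2})$,

$$\frac XY\bigg|_R=\tfrac13\left[1-3(2s_9-s_6)Y\right],\qquad\frac XY\bigg|_B=\tfrac12\left[1-\tfrac12(3\alpha_2-2\alpha_1-4\alpha_3)Y\right].$$

From Eq. (30), $N=\frac43(X/Y)^2\sqrt{\pi/\lambda}$ and $Y=\frac{2\sqrt2}{3\lambda}(X/Y)$. We conclude that

$$N_R=\frac4{27}\sqrt{\frac\pi\lambda}\left[1-\frac{\gamma_R}\lambda+O(\lambda^{-2})\right],\qquad\gamma_R=\frac{4\sqrt2}3(2s_9-s_6)\approx0.025,\tag{35}$$

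$$N_B=\frac13\sqrt{\frac\pi\lambda}\left[1-\frac{\gamma_B}\lambda+O(\lambda^{-2})\right],\qquad\gamma_B=\frac{\sqrt2}3(3\alpha_2-2\alpha_1-4\alpha_3)\approx0.091 .\tag{36}$$

The exponential fit of Ref. [7] can therefore describe only a limited range of $\lambda$. Physically, the two extrema occur at the fixed peak densities $4/27$ and $1/3$, while the width of the cloud shrinks as $\lambda^{-1/2}$. The ratio $N_B/N_R$ tends to exactly $9/4$. The maximum frequency is $2\lambda+\sqrt2/24+O(\lambda^{-1})$, and its shift $\sqrt2/24$ is within 6% of the limit $1/16$ allowed by Eq. (1).

## VII. Spectrum of large droplets

Finally we let $\lambda\to0$ with $\nu=\lambda N$ fixed, and use the coordinate $r=\lambda x$. The limiting profile, obtained by asymptotic matching in Ref. [10], is

$$\psi_*(r)=\tfrac12+\sqrt{\tfrac1{36}+\tfrac12(R^2-r^2)}\qquad(|r|<R).\tag{37}$$

It jumps from $2/3$ to zero at $|r|=R$, and $R$ is fixed by $\int\psi_*^2dr=\nu$. We prove that $\omega_j/\lambda\to\Omega_j(\nu)$ for every $j\ge1$, where $1=\Omega_1<\Omega_2<\cdots$ are determined by the regular Sturm-Liouville problem

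$$-\partial_r\left[\psi_*^3\left(\psi_*-\tfrac12\right)\partial_r\xi\right]=(\Omega^2-1)\,\psi_*^2\,\xi,\qquad\partial_r\xi(\pm R)=0 .\tag{38}$$

We begin with the ground state. For $\mu_*=R^2/2-2/9$,

$$\lambda E-\mu_*\nu=\int\left[\tfrac12\lambda^2\psi_r^2+F(r,\psi)\right]dr,\qquad F=\tfrac12\psi^2\left[(\psi-\tfrac23)^2+r^2-R^2\right].$$

At each $|r|\ne R$, the unique minimizer of $F$ over $\psi\ge0$ is $\psi_*$. Smoothed versions of $\psi_*$, used as trial states, show that $\lambda^2\int\psi_r^2\to0$ and $\int[F(r,\psi)-F(r,\psi_*)]\to0$. When $\psi$ or $|r|$ is large, the last integrand dominates a multiple of $\psi^4+r^2\psi^2$.

Hence $n\to\psi_*^2$ both in $L^2$ and in $L^1$ with weight $1+r^2$, and Eq. (5) gives $\mu\to\mu_*$. By monotonicity, $\psi$ stays bounded away from zero on compact subsets of $(-R,R)$, and it tends uniformly to zero on $|r|\ge R+\delta$ for any $\delta>0$. The stress $\Pi=\lambda^2\tau n=\int_r^\infty s\,n\,ds$ converges uniformly to $P(\psi_*)$.

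By Eq. (16), the numbers $\omega_j^2/\lambda^2-1$ are the min-max values of

$$\frac{\int\left[\lambda^{-2}(L\chi)^2+\left(2\Pi+\tfrac16\psi^3\right)\xi_r^2\right]dr}{\int n\xi^2dr},\qquad\chi=\psi\xi .\tag{39}$$

For smooth compactly supported $\xi$, the function $L\chi/\lambda=-\frac\lambda2(\psi\xi_{rr}+2\psi_r\xi_r)$ tends to zero in $L^2$. Also $2P+\psi^3/6=\psi^3(\psi-\frac12)$. Smooth extensions of the eigenfunctions of Eq. (38) therefore give $\limsup\omega_j/\lambda\le\Omega_j$.

For the reverse inequality, take the first $j$ exact eigenfunctions, normalized by $\int n\xi^2dr=1$. By Eq. (39), a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}(-R,R)$. The limits lie in $H^1(-R,R)$ and so are bounded. It remains to show that no norm is lost at the edges or outside the droplet.

Near the right edge, with $r_0=R-\delta$, the Cauchy-Schwarz inequality gives

$$\int_{r_0}^{R+\delta}n\,[\xi-\xi(r_0)]^2dr\le\frac{2\delta}{r_0}\int_{r_0}^\infty\Pi\,\xi_r^2\,dr=O(\delta).$$

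This strip thus carries a weight $O(\delta)$ in the limit, and the left edge is the same.

Outside, take a smooth cutoff $0\le\theta\le1$ that vanishes for $|r|<R+\delta/2$ and equals one for $|r|>R+\delta$. On its support the potential in $L$ exceeds $1/9$ for small $\lambda$. Since $\|L\chi\|\le\omega_j=O(\lambda)$,

$$\tfrac19\|\theta\chi\|^2\le(\theta\chi,L\theta\chi)=\frac{\lambda^2}2\int n\,[(\theta\xi)_r]^2dr\le2(\chi,L\chi)+\lambda^2\max\theta_r^2\to0 .$$

Letting $\delta\to0$, we see that the $j$ limit functions are orthonormal with weight $\psi_*^2$. Dropping the first term of Eq. (39) and using weak lower semicontinuity on their span gives $\liminf\omega_j/\lambda\ge\Omega_j$. This completes the proof.

Equation (38) connects the two known regimes. In the mass coordinate $dm=\psi_*^2dr$, the interval has length $\nu$ and the stiffness is $\psi_*^5(\psi_*-\frac12)$. For small $\nu$ the stiffness equals $\frac{16}{729}[1+\frac{81}4(R^2-r^2)+O(\nu^4)]$, with $R\simeq9\nu/8$. First-order perturbation theory then yields

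$$\Omega_j^2=\left[\frac{4\pi(j-1)}{27\nu}\right]^2+\frac{3\pi^2(j-1)^2+17}8+O(\nu^2),\qquad j\ge2 .\tag{40}$$

The first term is the phonon spectrum of the flat-top droplet [5], and the second is the leading effect of the trap. For $\nu\gg1$ we have $\psi_*^2\simeq(R^2-r^2)/2$, and Eq. (38) reduces to the hydrodynamic equation of an ordinary condensate, whose spectrum is $\Omega_j^2=j(j+1)/2$ [11,12].

## VIII. Conclusion

We have written the Bogoliubov problem of the trapped 1D droplet as a sum of positive operators. This proves, for all particle numbers and trap strengths, that the ground state is unique and linearly stable, that its levels do not cross, and that its breathing frequency lies in the window (1). The two critical particle numbers decrease as $\lambda^{-1/2}$, with the exact coefficients (35) and (36), in place of the exponential law proposed earlier. For large droplets the crossover from phonons to condensate modes is governed by $\lambda N$ through Eq. (38).

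These results concern the single-component eGPE and do not cover the spin modes of the mixture. The constants in Eq. (29) are not optimized, and we have shown that each extremum is unique only for large $\lambda$. Whether this holds at every trap strength remains open.
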